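\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newproof{proof}{Proof}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bra}{\langle}
\newcommand{\cet}{\rangle}

\begin{document}
\begin{frontmatter}

\title{Recovering a Riemannian metric and its reflectors from short-offset reflection travel times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the inverse problem of Dix in the form in which it arises in reflection seismology, where waves return from unknown curved reflectors rather than from point scatterers. The wave speed is an arbitrary Riemannian metric, and each point carries one unknown reflecting hyperplane, depending smoothly on the point. We show that the times and slopes of short-offset reflections determine the metric and the reflectors up to an isometry. The reconstruction integrates one explicit vector field, and caustics are allowed. We also prove the principle behind migration velocity analysis: a trial metric that focuses the reflections is isometric to the true one. Focusing is needed only through the quartic term of the moveout, and the error in the metric is bounded linearly by the focusing error. The quartic term cannot be omitted, since with hyperbolic moveout alone the problem is exponentially unstable. As an application, the singularities of waves scattered once by an unknown, finely layered reflectivity determine the background metric.
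\end{abstract}

\end{frontmatter}

\section{Introduction: Motivation of the problem}

Let $(M,g)$ be a complete Riemannian manifold of dimension $n\ge2$ whose metric measures the travel time of waves, and let $\Gamma\subset M$ be a hypersurface carrying sources and receivers. Dix \cite{dix} asked how the wave speed below $\Gamma$ can be found from the echoes of a stack of layers. To pose his question without any symmetry, suppose that
\begin{enumerate}
\item a region $W$ below $\Gamma$ is filled with reflectors. Their unit normals form a vector field $\nu$, the \emph{dip field}. None of $g$, $W$ and $\nu$ is known;
\item for each ray that leaves $\Gamma$, is reflected once in $W$ at a small angle of incidence, and returns to $\Gamma$, we are given the two end points, the tangential slownesses at these points, and the total travel time.
\end{enumerate}
The problem is to determine $g$ and $\nu$ in $W$. The data contain neither the reflection point nor the division of the time between the two legs of the ray. A change in the speed might therefore be compensated by a displacement of the reflectors. This is the velocity--depth ambiguity.

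In practice one proceeds by trial. The two legs of each recorded reflection are traced into a trial medium, and one checks whether they meet after the observed total time. The trial medium is adjusted until they do, that is, until the data \emph{focus} \cite{claerbout,symes}. The true medium has this property; see \cite{SHS} for its formulation in terms of waves. The method relies on the converse, that a medium which focuses the data is the true one. We prove this converse.

Dix solved the problem for horizontal layers, and Hubral and Krey \cite{HK} treated homogeneous layers with curved interfaces. De Hoop, Holman, Iversen, Lassas and Ursin \cite{dHHILU} allowed an arbitrary metric, but replaced the reflectors by a dense set of point scatterers whose fronts are observed separately; see also \cite{conf,dHIL}. They recover the curvature along a geodesic from the fronts centered at all of its points. The hyperbolic moveout of a reflection gives the shape of such a front only along the ray normal to the reflector \cite{hubral}. Their method thus applies to reflections when the same geodesics are normal to all the reflectors, that is, when $\nabla_\nu\nu=0$. The broken scattering relation of \cite{KLU} requires scattering in every direction at every point. Boundary and lens rigidity \cite{SUV} concern transmitted rays, and the boundary control method \cite{BK} uses exact waves rather than travel times. For unknown curved reflectors in a laterally varying medium there are widely used numerical methods, including reflection tomography \cite{bishop,DL}, stereotomography \cite{BL} and NIP-wave tomography \cite{duveneck}. We know of no earlier uniqueness theorem in that generality.

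Our proofs rest on one observation. The reflection point can be moved along the incident ray or along the reflected ray. Each motion leaves half of the recorded data unchanged, so each can be recognized in the data. The law of reflection gives the two motions a common normalization, and their sum moves the reflection point along $\nu$, \emph{whatever the angle of incidence}.

\section{Introduction: Definitions and main results}

\subsection{Background and notation}

All manifolds, metrics and maps are smooth. We write $SM$ for the unit sphere bundle and $v^\flat=\bra v,\cdot\cet$. The hypersurface $\Gamma$ is embedded, has no boundary and has a chosen positive side. For $(z,\zeta)\in T^*\Gamma$ with $|\zeta|_g<1$, let $\gamma_{z,\zeta}$ be the unit speed geodesic that leaves $z$ at time $0$ towards the positive side and satisfies $\dot\gamma_{z,\zeta}(0)^\flat|_{T\Gamma}=\zeta$. The map
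\begin{equation}\label{flowmap}
(z,\zeta,t)\mapsto(y,v)=(\gamma_{z,\zeta}(t),\dot\gamma_{z,\zeta}(t))\in SM
\end{equation}
is a local diffeomorphism, whether or not there are conjugate points. The first variation formula reads
\begin{equation}\label{firstvar}
\bra v,dy\cet=dt+\zeta\cdot dz .
\end{equation}

\subsection{Description of the problem and results}

\begin{definition}\label{def}
Let $\Gamma_0\subset\Gamma$ be a compact connected submanifold of dimension $n-1$, possibly with boundary. Let $\nu$ be a unit vector field defined near a set $W\subset M$. We call $(W,\nu)$ an \emph{illuminated region} if
\begin{itemize}
\item[(i)] $\nu$ points to the positive side of $\Gamma$ along $\Gamma_0$, and its flow maps $\Gamma_0\times[0,R]$ diffeomorphically onto $W$ for some $R>0$;
\item[(ii)] there is a smooth map $(z_0,\zeta_0,t_0)$ on $W$, with $t_0=0$ on $\Gamma_0$ and $t_0>0$ elsewhere, such that (\ref{flowmap}) sends its value at $y$ to $(y,\nu(y))$.
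\end{itemize}
\end{definition}

Condition (i) gives coordinates $(x,r)\in\Gamma_0\times[0,R]$ on $W$ in which $\nu=\p_r$. We call the curves $x=\mathrm{const}$ the \emph{dip lines}. Condition (ii) says that the rays normal to the reflectors return to $\Gamma$. These rays may turn and form caustics. The set $\Gamma_0$ may be arbitrarily small, and the hyperplanes $\nu^\perp$ need not be integrable.

For small $b_0>0$ let
\[
D=\{(y,b);\ y\in W,\ b\in\nu(y)^\perp,\ |b|<b_0\},\qquad \pi(y,b)=y,
\]
and put
\[
a=\sqrt{1-|b|^2},\qquad v_1=a\nu+b,\qquad v_2=a\nu-b .
\]
A ray arriving at $y$ with velocity $v_1$ is reflected with velocity $-v_2$. Let $\Sigma=\{b=0\}$ and $D_0=\pi^{-1}(\Gamma_0)$. By the inverse function theorem there are smooth maps $(z_j,\zeta_j,t_j)$ on $D$, $j=1,2$, which equal $(z_0,\zeta_0,t_0)$ on $\Sigma$ and are sent by (\ref{flowmap}) to $(y,v_j)$. The \emph{event} produced by $(y,b)$ is
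\[
E(y,b)=(z_1,\zeta_1,z_2,\zeta_2,T),\qquad T=t_1+t_2 .
\]
Our data are the unlabeled set $\E=E(D)\subset T^*\Gamma\times T^*\Gamma\times\R$. The points of $\Sigma$ give the \emph{zero-offset} events.

A \emph{trial medium} is a complete Riemannian $n$-manifold $(M',g')$ containing a copy of $\Gamma$ with a chosen positive side, such that $|\zeta_0|_{g'}<1$ on $W$. Its geodesics are denoted by $\gamma'_{z,\zeta}$. We do not assume that $g'$ is close to $g$, or that the two agree on $\Gamma$. Tracing the zero-offset events into $M'$ gives the migrated position and dip,
\[
\Psi(y)=\gamma'_{z_0,\zeta_0}(t_0),\qquad \mu_0(y)=\dot\gamma'_{z_0,\zeta_0}(t_0).
\]
Note that $\Psi$ is the identity on $\Gamma_0$. For the other events consider
\begin{equation}\label{pj}
p_1=\gamma'_{z_1,\zeta_1}(t_1+\tau),\qquad p_2=\gamma'_{z_2,\zeta_2}(t_2-\tau).
\end{equation}
As $\tau$ varies, these are the pairs of points on the two trial rays whose times add up to $T$. For small $b$ and $\tau$ set
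\[
h=\exp_{\Psi(y)}^{-1}p_1-\exp_{\Psi(y)}^{-1}p_2\in T_{\Psi(y)}M' .
\]
At $b=0$, $\tau=0$ we have $h=0$ and $\p_\tau h=2\mu_0$. Hence there is a unique small $\tau=\tau(y,b)$ for which $h\perp\mu_0$, and it is smooth. With this choice we call $h(y,b)$ the \emph{focusing error}. Its length is comparable to the least distance between the points (\ref{pj}) over all small $\tau$. Uniqueness shows that $\tau$ and $h$ are odd in $b$, so
\[
h=h_1(b)+h_3(b,b,b)+O(|b|^5)
\]
with tensor fields $h_1,h_3$ over $W$.

Our main result is the following.

\begin{theorem}\label{main}
Let $(W,\nu)$ be an illuminated region in $(M,g)$.

(i) For every sufficiently small $b_0>0$, the set $\E$ determines the metric $g$ on $W$ in the coordinates $(x,r)$, and the reflection point of every event near zero offset.

(ii) For every trial medium and every integer $m\ge0$,
\begin{equation}\label{stab}
\|\Psi^*g'-g\|_{C^m(W)}+\|d\Psi(\nu)-\mu_0\|_{C^m(W)}\le C\big(\|h_1\|_{C^{m+4}(W)}+\|h_3\|_{C^{m+4}(W)}\big).
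\end{equation}
In particular, if $h=O(|b|^4)$, then $\Psi$ is a local isometry that fixes $\Gamma_0$ and carries the true dips to the migrated ones.
\end{theorem}

The constant $C$ depends on $m$, on the true medium and on \emph{a priori bounds} for the trial medium. By these we mean a lower bound for $1-|\zeta_0|_{g'}$ and bounds, in a fixed atlas, for finitely many derivatives of $g'$ and its inverse near the trial rays.

\begin{corollary}\label{cor}
(a) Let $E':D'\to T^*\Gamma\times T^*\Gamma\times\R$ be the event map of an illuminated region $(W',\nu')$ in $(M',g')$. Suppose that $E'\circ\beta=E+O(|b|^4)$ for a smooth map $\beta:D\to D'$ with $\beta(\Sigma)\subset\Sigma'$. Then $\Psi^*g'=g$ and $d\Psi(\nu)=\nu'\circ\Psi$.

(b) Let $g=c^{-2}g_{\rm Eucl}$ and $g'=(c')^{-2}g_{\rm Eucl}$ on $\R^n$, with the same $\Gamma$ and the same positive side. If $h=O(|b|^4)$, then $\Psi$ is the identity and $c'=c$ on $W$.

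(c) If $|h_1|+|h_3|\le\e$ on a $\delta$-dense subset of $W$, with $\delta$ small, then for all $m$ and $N$
\[
\|\Psi^*g'-g\|_{C^m(W)}\le C_{m,N}\,(\delta^N+\delta^{-m-4}\e).
\]
\end{corollary}

Where the travel time of a reflector is a smooth function of $(z_1,z_2)$, we have $\zeta_j=-\p_{z_j}T$. The hypothesis in (a) then holds if the travel times agree through fourth order in the offset. Thus the zero-offset time, the hyperbolic moveout and the quartic moveout determine the medium. Part (c) covers finitely many reflectors, or finitely many noisy measurements.

Dix's formula and NIP-wave tomography use only the hyperbolic moveout, which corresponds to $h_1$. When the dip lines are curved, this does not suffice for stability.

\begin{theorem}\label{unstable}
There are an illuminated region in a flat surface and a constant $\kappa>0$ with the following property. For every $k\in\mathbb N$ there is a smooth family of trial metrics $g_\e$, with $g_0=g$ and $g_\e=g$ near $\Gamma$, whose Gauss curvatures $K_\e$ and focusing errors satisfy, at $\e=0$,
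\[
\|\p_\e K_\e\|_{C^0(W)}=1,\qquad \|\p_\e h_1\|_{C^l(W)}\le C_l\,e^{-\kappa\sqrt k}\quad\hbox{for all }l .
\]
Consequently no estimate $\|\Psi^*g'-g\|_{C^2}\le C\|h_1\|_{C^l}$ holds in any $C^N$ neighborhood of $g$.
\end{theorem}

Theorem \ref{unstable} is proved in the Appendix. It concerns the isometry type, and so differs from the known instability of the conversion to Cartesian coordinates \cite{CFS}. We do not decide whether $h_1=0$ alone implies uniqueness.

We next pass from rays to waves. Let $U$ be an open set containing $\Gamma$ and write $\Box=\p_t^2-\Delta_g$. For $f_1,f_2\in C_0^\infty(\R\times U)$ let $w_1$ be the retarded solution of $\Box w_1=f_1$ and $w_2$ the advanced solution of $\Box w_2=f_2$. The single scattering data of a real reflectivity $q$, a distribution with compact support in $M$, are
\[
B_{g,q}(f_1,f_2)=\Big\bra q,\int w_1w_2\,dt\Big\cet .
\]
The problem of finding both $g$ and $q$ from such data is surveyed in \cite{symes}.

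\begin{theorem}\label{waves}
Let $(W,\nu)$ be an illuminated region, and let $(M',g')$ be a trial medium that contains $U$, with $g'=g$ on $U$. Assume that for every $y\in W$
\begin{itemize}
\item[(i)] either $\nu(y)^\flat$ belongs to the wave front set of $q$, or $\gamma_{z_0,\zeta_0}([0,t_0])\subset U$;
\item[(ii)] the curves $\gamma_{z_0,\zeta_0}$ and $\gamma'_{z_0,\zeta_0}$ are injective on $[0,2t_0]$.
\end{itemize}
If $B_{g,q}-B_{g',q'}$ has a smooth kernel for some compactly supported distribution $q'$ on $M'$, then $\Psi^*g'=g$ on $W$.
\end{theorem}

Nothing else is assumed about $q'$, and conjugate points are allowed in both media. Condition (i) holds below a known top layer if the reflectors are the level sets of a function $\phi$ and $q$ is there a nowhere smooth function of $\phi$.

The reconstruction extends to the usual models of anisotropic sediments. Replace $|\xi|_g$ by an even Finsler norm $H(y,\xi)$ on $T^*M$, with $H^2$ strongly convex in $\xi$. Let $\theta$ be the unit conormal of the reflectors. We call $H$ \emph{conforming} if there is a vector field $\nu$ with $\theta(\nu)=1$ and
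\begin{equation}\label{conform}
H(y,\,2\xi(\nu)\theta-\xi)=H(y,\xi).
\end{equation}
Every Riemannian metric is conforming, for any reflectors. So is a smooth, strongly convex slowness sheet of an elastic medium with a symmetry plane parallel to the bedding. Illuminated regions and events are defined as before, with covectors near $\theta$ on $\{H=1\}$ in place of $v_j$.

\begin{proposition}\label{finsler}
For a conforming $H$, the set $\E$ determines $H$ near $\theta$, in the coordinates $(x,r)$. If $H$ is real analytic in $\xi\ne0$, it determines $H$ on all of $T^*W$.
\end{proposition}

\textbf{Example 1.} Consider a medium in $\R^n$ that depends only on the depth $r$, with horizontal reflectors. Let $\eta(r,\zeta)$ be the vertical slowness of the downgoing ray with horizontal slowness $\zeta$. The events from depth $r$ depend only on
\[
\int_0^r\big(\eta(\rho,\zeta)+\eta(\rho,-\zeta)\big)\,d\rho .
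\]
Rearranging the medium within an interval without reflectors therefore changes no event. Neither does adding to $\eta$ a small odd function of $\zeta$. These classical ambiguities show that uniqueness needs dense reflectors and, for Finsler media, a condition such as (\ref{conform}).

\subsection{The first variation and the two ray fields}

Let $\theta=\nu^\flat$, pulled back to $D$, and let $\lambda_j=\bra v_j,d\pi\cet$. By (\ref{firstvar}),
\begin{equation}\label{lambda}
\lambda_j=dt_j+\zeta_j\cdot dz_j .
\end{equation}
Adding these identities gives
\begin{equation}\label{alpha}
\alpha:=dT+\zeta_1\cdot dz_1+\zeta_2\cdot dz_2=\lambda_1+\lambda_2=2a\,\theta .
\end{equation}
This is the familiar formula for the change of travel time under a displacement of the reflector \cite{bishop}.

Each of $(z_1,\zeta_1,t_1)$ and $(z_2,\zeta_2,t_2)$ is a local coordinate system on $D$. Let $X_j$ be the vector field $\p/\p t_j$ of the $j$th system. Thus $X_j$ spans the kernel of $d(z_j,\zeta_j)$, and $d\pi(X_j)=v_j$.

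\begin{lemma}\label{Z}
We have $\alpha(X_1)=\alpha(X_2)=2a^2$. The vector field
\[
Z=\frac{X_1+X_2}{2a}
\]
satisfies $d\pi(Z)=\nu$ and is tangent to $\Sigma$. For small $b_0$ the map $E$ is an embedding.
\end{lemma}

\begin{proof}
The first two claims follow from (\ref{alpha}), $\theta(v_j)=a$ and $v_1+v_2=2a\nu$. The involution $b\mapsto-b$ exchanges $X_1$ and $X_2$. It therefore preserves $Z$, which must be tangent to the fixed set $\Sigma$.

A vector in the kernel of $dE$ is a multiple of $X_1$ and is annihilated by $\alpha$, so it is zero. On $\Sigma$ the map $E$ is injective, because $y=\gamma_{z_1,\zeta_1}(T/2)$ there. An immersion that is injective on a compact set is an embedding near that set. \qed
\end{proof}

\section{Reconstruction in coordinates associated to the dip field}\label{sec:rec}

We prove claim (i) of Theorem \ref{main}.

\begin{proof}
By Lemma \ref{Z}, $\E$ is a submanifold, and we identify it with $D$. The functions $z_j,\zeta_j,T$ are known on it, and hence so is $\alpha$. The set $\Sigma$ is known, as it is given by $(z_1,\zeta_1)=(z_2,\zeta_2)$. Indeed, this equation means that $E(y,b)=E(y,-b)$. For small $b_0$, the set $D_0$ is given by $T=0$.

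\emph{Step 1: the dip lines.} Let $Y_j$ be the unique vector field on $\E$ that keeps $(z_j,\zeta_j)$ fixed and satisfies $\alpha(Y_j)=1$. It is computed from the tangent spaces of $\E$. By Lemma \ref{Z},
\begin{equation}\label{Y}
Y:=Y_1+Y_2=Z/a,\qquad d\pi(Y)=\nu/a .
\end{equation}
Since $Y$ is tangent to the compact set $\Sigma$, every event in a neighborhood of $\Sigma$ lies on an integral curve of $Y$ that starts on $D_0$. Let $s$ be the parameter along this curve, with $s=0$ on $D_0$. At the initial event $z_1=z_2$. By (\ref{Y}), this point is the coordinate $x$ of the reflection points along the whole curve.

\emph{Step 2: the depth.} On a submanifold $\{x=\mathrm{const}\}$ of $\E$ we have $\alpha=2a\,dr$. The level sets of $r$ in it are therefore the integral manifolds of $\ker\alpha$. Each meets $\Sigma$ in one point, and there $r=s$, since $a=1$ on $\Sigma$. This determines $r$, and hence the map $\pi=(x,r)$, near $\Sigma$.

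\emph{Step 3: the one-way time.} By (\ref{Y}), $\lambda_1(Y)=1$. Thus (\ref{lambda}) gives
\[
Yt_1=1-\zeta_1\cdot dz_1(Y),\qquad t_1|_{D_0}=0 .
\]
Integration determines $t_1$, and then (\ref{lambda}) determines $\lambda_1$.

\emph{Step 4: the metric.} The components of $\lambda_1$ with respect to $dx$ and $dr$ are those of the covector $v_1^\flat$. As the event ranges over a fiber of $\pi$, these covectors fill an open piece of the unit sphere of $T_y^*M$. Such a piece determines the quadratic form $g^{-1}(y)$. \qed
\end{proof}

The same steps prove Proposition \ref{finsler}.

\begin{proof}
Let $\xi$ be the covector of the incident ray, $a=\xi(\nu)$ and $\lambda_1=\xi\cdot d\pi$. By (\ref{conform}), the reversed reflected ray has the covector $2a\theta-\xi$. Hence (\ref{lambda}) and (\ref{alpha}) still hold. If $v_1=\p_\xi H(y,\xi)$, differentiation of (\ref{conform}) shows that the second ray has velocity $v_2=2\theta(v_1)\nu-v_1$. Therefore $\alpha(X_1)=\alpha(X_2)=2a\,\theta(v_1)$, which is positive near $\Sigma$, and again $d\pi(Y)=\nu/a$ and $\lambda_1(Y)=1$. The field $Y$ is tangent to $\Sigma$ and $E$ is an embedding for the same reasons as before. Steps 1--4 now recover an open piece of $\{H=1\}$ around $\theta$. The last claim follows by analytic continuation in $\xi$. \qed
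\end{proof}

The reconstruction has a simple form when the reflectors are the level sets of a function $\phi$ vanishing on $\Gamma_0$. In the coordinates $(x,\phi)$ we have $g=N^2d\phi^2+\hat g$. Write $b^\flat=\xi\cdot dx$ and $P=N(1-|\xi|_{\hat g}^2)^{1/2}$. Since $P$ is even in $\xi$, Hamilton's equations show that $X_1$ and $X_2$ are the same multiple of $\p_\phi\mp(P_\xi\cdot\p_x-P_x\cdot\p_\xi)$. So $(x,\xi)$ is constant along $Y$, and equals the initial value of $(z_1,\zeta_1)$. Where the travel time is a smooth function $T(\phi,z_1,z_2)$, the integral curves of $Y$ solve
\[
\frac{dz_1}{d\phi}=-\tfrac12\,(T_{z_2z_1})^{-1}T_{z_2\phi},\qquad
\frac{dz_2}{d\phi}=-\tfrac12\,(T_{z_1z_2})^{-1}T_{z_1\phi}.
\]
Along them (\ref{alpha}) gives
\[
T_\phi=2N(x,\phi)\sqrt{1-|\xi|^2_{\hat g(x,\phi)}}\,.
\]
For horizontal layers, the expansion of this identity to second order in $\xi$ is Dix's formula.

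\section{Focusing along the dip lines}

Fix a trial medium. From now on $p_1,p_2$ are the points (\ref{pj}) with $\tau=\tau(y,b)$. We write $p=p_1$, and we let $u_1,u_2$ be the velocities of the trial rays at $p_1,p_2$. The goal is to show that $\tau$ and $\p_bp$ vanish to high order on $\Sigma$, up to errors controlled by $h_1$ and $h_3$.

\subsection{A lemma concerning Taylor coefficients}

Put $\e_l=\|h_1\|_{C^l(W)}+\|h_3\|_{C^l(W)}$. For a function or a section $F$ defined near $\Sigma$ we write
\[
F=O(k,j)
\]
if, for every $m\ge0$, the Taylor coefficients of $F$ in $b$ of degree less than $k$ are bounded in $C^m(W)$ by $C_m\e_{m+j}$. Thus $h=O(5,0)$. When $h_1=h_3=0$, the notation just means that $F=O(|b|^k)$.

The maps $\tau,p_j,u_j$ are obtained from the geodesic equation and the implicit function theorem. Their derivatives on $\Sigma$ are therefore controlled by the a priori bounds. The same is true of all coefficients, frames and coordinate changes used below.

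\begin{lemma}\label{rules}
(a) Multiplication by a smooth coefficient preserves the class $O(k,j)$.

(b) If $F=O(k,j)$, then its first derivatives are $O(k-1,j+1)$.

(c) If $F$ is odd in $b$ and $F=O(4,j)$, then $F=O(5,j)$.

(d) If $F$ is vector valued, $F=0$ on $D_0$, and $ZF+AF=O(k,j)$ for a smooth matrix $A$, then $F=O(k,j)$.
\end{lemma}

\begin{proof}
Claims (a)--(c) follow from the definition. For (d), trivialize $\nu^\perp$ along a tube of dip lines. By Lemma \ref{Z},
\[
Z=\p_r+\varrho(y,b)\cdot\p_b,\qquad \varrho(y,0)=0 .
\]
The operator $Z+A$ does not lower the order of vanishing in $b$, and it contains no derivative in $x$. Hence the Taylor coefficients of $F$ of degree less than $k$ solve a closed linear system of ordinary differential equations in $r$, with parameter $x$ and zero initial values. Gronwall's lemma, applied to this system and its derivatives, gives the claim. \qed
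\end{proof}

\subsection{The one-way time and the image point}

Formula (\ref{firstvar}) in the trial medium, together with (\ref{lambda}), gives
\begin{equation}\label{trial1}
\bra u_1,dp_1\cet=\lambda_1+d\tau,\qquad \bra u_2,dp_2\cet=\lambda_2-d\tau .
\end{equation}
Since $X_j$ fixes $(z_j,\zeta_j)$ and $X_jt_j=1$, we also have
\begin{equation}\label{trial2}
dp_1(X_1)=(1+X_1\tau)u_1,\qquad dp_2(X_2)=(1-X_2\tau)u_2 .
\end{equation}
On $D_0$ the two trial rays start at the same point and $t_1=t_2=0$. So
\begin{equation}\label{init}
\tau=0\quad\hbox{and}\quad p(y,b)=y\qquad\hbox{on }D_0 .
\end{equation}

In local coordinates on $M'$, the difference $p_1-p_2$ is a smooth matrix times $h$. Hence $p_1-p_2=O(5,0)$ and $dp_1-dp_2=O(4,1)$. Let $\tilde u_2$ be the parallel translate of $u_2$ along the short geodesic from $p_2$ to $p$. The matrix of this translation is $I+O(5,0)$. The identities with index $2$ therefore become
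\begin{equation}\label{trial3}
\bra\tilde u_2,dp\cet=\lambda_2-d\tau+O(4,1),\qquad dp(X_2)=(1-X_2\tau)\tilde u_2+O(4,1).
\end{equation}
Adding the first of them to the first identity in (\ref{trial1}) eliminates $d\tau$:
\begin{equation}\label{sum}
\bra u_1+\tilde u_2,dp\cet=\alpha+O(4,1).
\end{equation}

\begin{lemma}\label{time}
We have $d\tau=O(4,2)$.
\end{lemma}

\begin{proof}
Evaluate (\ref{sum}) on $X_1$ and on $X_2$. The vectors $u_1$ and $\tilde u_2$ have unit length, so (\ref{trial2}), (\ref{trial3}) and Lemma \ref{Z} give
\begin{align*}
(1+X_1\tau)\,(1+\bra u_1,\tilde u_2\cet)&=2a^2+O(4,1),\\
(1-X_2\tau)\,(1+\bra u_1,\tilde u_2\cet)&=2a^2+O(4,1).
\end{align*}
The common factor equals $2$ on $\Sigma$. Subtracting, we obtain
\[
Z\tau=O(4,1).
\]
By (\ref{init}) and Lemma \ref{rules}(d), $\tau=O(4,1)$. Since $\tau$ is odd, $\tau=O(5,1)$. Differentiation gives the claim. \qed
\end{proof}

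Call a tangent vector of $D$ \emph{vertical} if it lies in the kernel of $d\pi$.

\begin{lemma}\label{point}
We have $\p_bp=O(3,3)$.
\end{lemma}

\begin{proof}
We first show that $dp$ has a right inverse near $\Sigma$ that is controlled by the a priori bounds. Let $V$ be vertical at a point of $\Sigma$. Since $p_2(y,b)=p(y,-b)$, we have
\begin{equation}\label{h1}
h_1(V)=2\,dp(V).
\end{equation}
This vector is orthogonal to $\mu_0=u_1$, and $\lambda_1(V)=0$. So (\ref{trial1}) gives $V\tau=0$. As $\tau$ vanishes on $\Sigma$, we get $d\tau=0$ at the points of $\Sigma$. The map $(p,u_1):D\to SM'$ pulls the contact form back to $\lambda_1+d\tau$. It therefore preserves the Liouville volume at these points. Its differential is bounded and has Jacobian one, so it has a bounded inverse. This gives the required right inverse.

Let $\mu=(u_1+\tilde u_2)/(2a)$. By (\ref{sum}) and (\ref{alpha}), and by (\ref{trial2}), (\ref{trial3}) and Lemma \ref{time},
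\begin{equation}\label{mu}
\bra\mu,dp\cet=\theta+O(4,1),\qquad dp(Z)=\mu+O(4,2).
\end{equation}
Let $\nabla$ be the Levi-Civita connection of $g'$, pulled back by $p$. Let $V$ be a vertical vector field and $S$ any vector field on $D$. The form $\theta$ comes from $W$, so $d\theta(V,S)=0$. The exterior derivative of the first identity in (\ref{mu}) thus gives
\[
\bra\nabla_V\mu,dp(S)\cet=\bra\nabla_S\mu,dp(V)\cet+O(3,2).
\]
Using the right inverse of $dp$, we find a smooth endomorphism $A$ of $p^*TM'$ such that
\[
\nabla_V\mu=A\,dp(V)+O(3,2).
\]
The connection has no torsion. Hence the second identity in (\ref{mu}) yields
\begin{align*}
\nabla_Z\big(dp(V)\big)&=\nabla_V\big(dp(Z)\big)+dp([Z,V])\\
&=A\,dp(V)+dp([Z,V])+O(3,3).
\end{align*}
The bracket $[Z,V]$ is vertical, because $Z$ projects to the vector field $\nu$ on $W$. Let $V$ run through the coordinate fields $\p/\p b^i$. In a frame of $p^*TM'$ we obtain a system
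\[
Z(\p_bp)+A'\p_bp=O(3,3)
\]
with a smooth matrix $A'$. By (\ref{init}), $\p_bp=0$ on $D_0$. Lemma \ref{rules}(d) completes the proof. \qed
\end{proof}

\section{Recovery of the metric from the focusing error and from waves}

We now prove claim (ii) of Theorem \ref{main}.

\begin{proof}
On $\Sigma$ we have $p=\Psi$, $Z=\nu$ and $\mu=\mu_0$. So the estimate for $d\Psi(\nu)-\mu_0$ follows from (\ref{mu}).

By Lemma \ref{point}, $p-\Psi\circ\pi=O(4,3)$ in local coordinates, and therefore $dp-d\Psi\circ d\pi=O(3,4)$. Let $\tilde u(y,b)$ be the unit vector obtained by parallel translation of $u_1$ from $p$ to $\Psi(y)$. Let $L:T_{\Psi(y)}M'\to T_yM$ be the adjoint of $d\Psi$. The first identity in (\ref{trial1}) and Lemma \ref{time} give
\begin{equation}\label{L}
L\tilde u=a\nu+b+O(3,4).
\end{equation}

If $\e_4$ exceeds a fixed small constant, (\ref{stab}) follows from the a priori bounds. Otherwise the terms of degree $0$ and $1$ in (\ref{L}) show that $LG=I+O(\e_4)$, where $G\nu=\tilde u(y,0)$ and $Gb=\p_b\tilde u(y,0)b$. Since $G$ is bounded, $L$ has a bounded inverse. Consider the quadratic form
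\[
Q(v,v)=|L^{-1}v|_{g'}^2-|v|_g^2,\qquad v\in T_yM .
\]
As $|\tilde u|=1$, (\ref{L}) implies $Q(a\nu+b,a\nu+b)=O(3,4)$. The terms of degree $0$, $1$ and $2$ of the left side are
\[
Q(\nu,\nu),\qquad 2Q(\nu,b),\qquad Q(b,b)-|b|^2Q(\nu,\nu).
\]
They determine $Q$, so $\|Q\|_{C^m(W)}\le C\e_{m+4}$. Finally, $Q$ is represented by the endomorphism $(LL^*)^{-1}-I$, while $\Psi^*g'$ is represented by $LL^*$. This proves (\ref{stab}). \qed
\end{proof}

Next we prove Corollary \ref{cor}.

\begin{proof}
(a) The two trial rays of the event $E'(\beta(y,b))$ meet after the correct total time, and for small $b$ their two times are nearly equal. The trial rays of $E(y,b)$ differ from them by $O(|b|^4)$. Hence $h=O(|b|^4)$. The zero-offset events coincide, so $\mu_0=\nu'\circ\Psi$. Theorem \ref{main} now applies.

(b) The map $\Psi$ is conformal, fixes $\Gamma_0$ and preserves the positive side. Hence $d\Psi=I$ on $\Gamma_0$. If $n=2$, then $\Psi$ is holomorphic and equals the identity on a boundary arc, so it is the identity. If $n\ge3$, then $\Psi$ is a M\"obius transformation by Liouville's theorem. A M\"obius transformation with constant differential along a hypersurface is affine, so again $\Psi$ is the identity. Now $\Psi^*g'=g$ means that $c'=c$.

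(c) We use the sampling inequality \cite{WR}
\[
\|F\|_{C^l(W)}\le C\big(\delta^N\|F\|_{C^{l+N}(W)}+\delta^{-l}\sup\nolimits_{\mathcal N}|F|\big),
\]
valid for $\delta$-dense sets $\mathcal N\subset W$ with $\delta$ small. Apply it to $h_1$ and $h_3$ with $l=m+4$, and use (\ref{stab}). \qed
\end{proof}

We finish with the proof of Theorem \ref{waves}. The link between scattered singularities and events is standard \cite{rakesh}. We derive the form we need from two known facts.

First, along a null bicharacteristic of $\Box$ over a compact time interval there is a Gaussian beam $e^{i\omega\psi}A$ that solves the wave equation up to $O(\omega^{-\infty})$ with all derivatives \cite{ralston}. Here $A$ is a classical symbol, elliptic on the ray and supported in an arbitrarily thin neighborhood of it. On the ray $\psi=0$, the covector $d\psi$ lies on the bicharacteristic, and the Hessian of $\mathrm{Im}\,\psi$ is positive transversally. The beam can be chosen to depend smoothly on the ray.

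Second, FBI transforms detect the wave front set \cite{WZ}. Let $\Phi(\cdot\,;y,\eta)$ vanish at $y$, have differential $\eta$ there, and satisfy $\mathrm{Im}\,\Phi\ge C^{-1}d(\cdot,y)^2$. Let $A$ be a classical symbol supported near $y$ and elliptic at $y$. If $q$ is real and $\bra q,e^{i\omega\Phi}A\cet=O(\omega^{-\infty})$ uniformly for $(y,\eta)$ in an open subset of $T^*M\setminus0$, then this subset is disjoint from the wave front set of $q$.

\begin{proof}
By Theorem \ref{main} it suffices to show, for each $y\in W$, that $h(y,b)=0$ for all small $b$. If the normal ray lies in $U$, the nearby trial rays are the true ones, and this is clear. So assume that $t_0>0$ and that $\nu(y)^\flat$ belongs to the wave front set of $q$.

Consider the space-time rays
\[
t\mapsto(t,\gamma_{z_1,\zeta_1}(t_1+t)),\qquad t\mapsto(t,\gamma_{z_2,\zeta_2}(t_2-t))
\]
on an interval slightly larger than $[-t_1,t_2]$. By assumption (ii), for small $b$ they meet only at $t=0$, where their directions are distinct. Also by (ii), the corresponding trial rays can meet only at a small value of $t$, and then $h(y,b)=0$. Suppose that they do not meet.

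For $(\hat y,\eta)$ near $(y,2a\nu^\flat)$ choose covectors $\xi_1,\xi_2$ at $\hat y$ of equal length with $\xi_1+\xi_2=\eta$. We choose them smoothly, and equal to $v_1^\flat,v_2^\flat$ at the base point. Let $\tilde w_1,\tilde w_2$ be Gaussian beams whose phases have the differentials $\xi_1-|\xi_1|\,dt$ and $\xi_2+|\xi_2|\,dt$ at $(0,\hat y)$. Let $\chi_1(t)$ switch from $0$ to $1$ near $t=-t_1$, and let $\chi_2(t)$ switch from $1$ to $0$ near $t=t_2$. The sources $f_j=[\Box,\chi_j]\tilde w_j$ are supported in $\R\times U$. The waves that they generate in $M$ are $w_j=\chi_j\tilde w_j+O(\omega^{-\infty})$.

Since $g'=g$ on $U$, the same sources generate Gaussian beams along the trial rays in $M'$. These rays are disjoint, so $B_{g',q'}(f_1,f_2)=O(\omega^{-\infty})$. The pairing of a smooth kernel with $f_1\otimes f_2$ is also $O(\omega^{-\infty})$. Hence
\[
\Big\bra q,\int\chi_1\chi_2\,\tilde w_1\tilde w_2\,dt\Big\cet=O(\omega^{-\infty})
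\]
uniformly in $(\hat y,\eta)$. The integrand is supported near $(0,\hat y)$. At this point the sum of the phases has the differential $\eta$, and its imaginary part has a positive definite Hessian in all space-time variables. By complex stationary phase \cite[Theorem 7.7.12]{hormander}, the integral equals $\omega^{-1/2}e^{i\omega\Phi}A+O(\omega^{-\infty})$, with $\Phi$ and $A$ as in the second fact above. Thus $\nu(y)^\flat$ is not in the wave front set of $q$, a contradiction. \qed
\end{proof}

\section*{Appendix A: Proof of Theorem \ref{unstable}}

\begin{lemma}\label{zero}
The function $F(\beta)=\int_0^\infty\sigma^2e^{-i\sigma^2/2-\beta\sigma}\,d\sigma$ has a zero $\beta_0$ with $\mathrm{Re}\,\beta_0>0$.
\end{lemma}

\begin{proof}
Rotating the contour for real $\beta>0$ and continuing analytically, we get $F(\beta)=e^{-3\pi i/4}G(e^{-\pi i/4}\beta)$, where
\[
G(w)=\int_0^\infty\rho^2e^{-\rho^2/2-w\rho}\,d\rho
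\]
is entire. It suffices to find a zero of $G$ with $-3\pi/4<\arg w<-\pi/4$. We have
\[
G(w)+G(-w)=\sqrt{2\pi}\,(1+w^2)e^{w^2/2}.
\]
For large $w$ in a small sector around the ray $\arg w=-3\pi/4$, Watson's lemma gives $G(-w)=-2w^{-3}(1+O(|w|^{-2}))$. In this sector the equation $G(w)=0$ therefore reads
\[
w^5e^{w^2/2}=-\sqrt{2/\pi}\,\big(1+O(|w|^{-2})\big).
\]
With $\zeta=w^2/2$ it becomes $\zeta+\frac52\log\zeta=C+2\pi ij+O(|\zeta|^{-1})$, where $j$ is an integer and $C$ is a constant. By Rouch\'e's theorem, for large $j>0$ there is a solution in the disc $|\zeta-2\pi ij|<\sqrt j$. Its real part is $-\frac52\log|\zeta|+O(1)<0$. Hence $\mathrm{Re}\,w^2<0$, and $w$ lies in the required sector. \qed
\end{proof}

We now construct the example.

\begin{proof}
Let $M=(\R/2\pi\mathbb Z)\times\R$ with the flat metric, $\Gamma=\Gamma_0=\{y_2=0\}$, and
\[
W=\{0\le y_2\le1\},\qquad \nu=(y_2,1)/\sqrt{1+y_2^2}\,.
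\]
The normal ray of $y$ is the segment $(y_1-y_2\sigma,\,y_2-\sigma)$, $0\le\sigma\le y_2$. Its length is $t_0=y_2\sqrt{1+y_2^2}$, so $(W,\nu)$ is illuminated.

Let $K$ be a smooth function that vanishes for $y_2\le1/4$. Choose $\psi\in C_0^\infty(M)$, vanishing for $y_2\le1/4$, with $-\p_2^2\psi=K$ on $W$. The metrics
\[
g_\e=(1+\e\psi)^2dy_1^2+dy_2^2
\]
have Gauss curvature $K_\e=\e K+O(\e^2)$ on $W$.

By (\ref{h1}), $h_1=2J_\e(t_0)$, where $J_\e$ is the scalar normal Jacobi field along the trial ray produced by varying $b$. Since $g_\e=g$ near $\Gamma$, it has the same Cauchy data at $t=0$ as the true field $J_0(t)=t-t_0$. Differentiating $J_\e''+K_\e J_\e=0$ at $\e=0$, we find
\begin{equation}\label{linh}
\p_\e h_1=2(1+y_2^2)^{3/2}\int_0^{y_2}\sigma^2K(y_1-y_2\sigma,\,y_2-\sigma)\,d\sigma .
\end{equation}

Let $0\le\chi\le1$ be smooth, with $\chi=0$ on $(-\infty,1/4]$ and $\chi=1$ on $[1/2,\infty)$. Take
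\[
K=\mathrm{Re}\,\Big(e^{ik(y_1-y_2^2/2)}\,\chi(y_2)\,e^{\sqrt k\,\beta_0(y_2-1)}\Big).
\]
Then $\|K\|_{C^0(W)}=1$. The integral in (\ref{linh}) is the real part of
\[
e^{ik(y_1-y_2^2/2)}\int_0^\infty\sigma^2e^{-ik\sigma^2/2}\,\chi(y_2-\sigma)\,e^{\sqrt k\,\beta_0(y_2-\sigma-1)}\,d\sigma .
\]
With $\chi$ replaced by $1$, this expression is a multiple of $F(\beta_0)=0$. We may therefore replace $\chi$ by $\chi-1$, which restricts the integration to $y_2-\sigma\le1/2$. All derivatives of order at most $l$ are then bounded on $W$ by $C_lk^le^{-\sqrt k\,\mathrm{Re}\,\beta_0/2}$. This proves the first claim, with $\kappa=\mathrm{Re}\,\beta_0/4$.

An estimate $\|\Psi^*g'-g\|_{C^2}\le C\|h_1\|_{C^l}$ near $g$ would imply $\|K_\e\circ\Psi\|_{C^0(W)}\le C'\|h_1\|_{C^l}$ for small $\e$, with $C'$ independent of $k$. Dividing by $\e$ and letting $\e\to0$ would give $1\le C'C_le^{-\kappa\sqrt k}$ for all $k$, which is impossible. \qed
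\end{proof}

\end{document}
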